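\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
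\newcommand{\qf}{\mathfrak{q}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title{Nakai's conjecture for varieties of complexity at most one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complex variety with a reductive group action of complexity
at most one, for instance a spherical variety, is smooth if its differential
operators are generated by functions and derivations. The bound on the
complexity is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex algebraic variety (always irreducible and reduced, but
not necessarily normal), and let $R$ be one of its local rings. We write $D(R)$
for Grothendieck's ring of $\C$-linear differential operators on $R$, and
$\Delta(R) \subseteq D(R)$ for the subring generated by $R$ and the module of
derivations $\Der R$. These two rings coincide when $R$ is regular
(see~\cite[\S16.11]{ega}). The converse statement is known as
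\emph{Nakai's conjecture} (see~\cite{mv}).

Becker and Rego observed that this conjecture implies the Zariski--Lipman
conjecture, which asserts that $R$ is regular if $\Der R$ is free
(see~\cite{becker, rego}). A singular normal surface with free tangent sheaf
has recently been constructed (see~\cite{openai}). Hence neither statement
holds for all varieties, and the problem is now to find out for which
varieties the equality $D(R) = \Delta(R)$ does characterize smoothness.

We answer this question in terms of the complexity of a group action. Suppose
that a connected reductive group $G$ acts on $X$, and let $B \subseteq G$ be a
Borel subgroup. The \emph{complexity} $c(X)$ is the codimension of a general
$B$-orbit in $X$. The normal varieties of complexity zero are the spherical
varieties. They include toric varieties, generic determinantal varieties,
normal reductive monoids, and normal embeddings of symmetric spaces. Examples
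of complexity one are the $n$-dimensional varieties with an effective action
of an $(n-1)$-dimensional torus and the threefolds with an open
$\mathrm{SL}_2$-orbit.

Nakai's conjecture was proven for curves by Mount and Villamayor
(see~\cite{mv}), and Traves extended this to all varieties with smooth
normalization (see~\cite{traves}). Ishibashi treated rings of invariants of
finite groups (see~\cite{ishibashi}), and Singh treated certain hypersurfaces
(see~\cite{singh}). As derivations preserve the ideal of the singular locus,
the conjecture also holds whenever $R$ is a simple $D(R)$-module. This covers
toric varieties by the work of Musson (see~\cite{musson}) as well as classical
rings of invariants and the affine closure of the basic affine space by the
work of Levasseur and Stafford (see~\cite{ls1, ls2}). Such an argument cannot
work in complexity one: for the cone over a smooth plane cubic, Bernstein,
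Gelfand, and Gelfand showed that all differential operators preserve the ideal
of the vertex, and that they form a ring which is not even noetherian
(see~\cite{bgg}).

Our main result requires no assumption on the singularities of $X$.

\begin{theorem}
\label{th}
Let $X$ be a $G$-variety with $c(X) \le 1$, and let $R$ be a local ring of
$X$. Then the following statements are equivalent:
\begin{enumerate}
\item The ring $R$ is regular.
\item We have $D(R) = \Delta(R)$.
\item The right $\Delta(R)$-module $D(R)$ is finitely generated.
\end{enumerate}
\end{theorem}

For all integers $n \ge c \ge 2$, the implication $(2) \Rightarrow (1)$ fails
for some normal variety of dimension $n$ and complexity $c$
(see Example~\ref{ex:sharp}). Nakai's conjecture therefore holds for all
varieties of complexity $c$ if and only if $c \le 1$.

We deduce Theorem~\ref{th} from a statement about vector fields alone. Let
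$K \coloneqq \C(X)$.

\begin{definition}
Let $R$ be a $\C$-algebra essentially of finite type with field of fractions
$K$. We denote by $\Rm(R)$ the subring of $\Sym_K (\Der K)$ generated by $R$
and $\Der R$, i.e.~the Rees algebra of $\Der R$, and by $\Am(R)$ the
normalization of $\Rm(R)$. This construction commutes with localization, so
that the spectra of the rings $\Am(R)$ glue to a normal variety $Y_X$ with an
affine morphism $Y_X \to X$.
\end{definition}

Over the smooth locus $X_\reg$, the variety $Y_X$ is the cotangent bundle
$T^*X_\reg$. The following result says that its part over the singular locus
is as large as possible.

\begin{theorem}
\label{th2}
Let $X$ be a normal $G$-variety with $c(X) \le 1$, and let $Z$ be an
irreducible component of its singular locus. Then some prime divisor in $Y_X$
is mapped dominantly to $Z$. In particular, the module $\Der \Om_{X,Z}$
requires at least $\dim X + \operatorname{codim} Z - 1$ generators.
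\end{theorem}

In Section~\ref{sec:symbols}, we show that such a divisor is incompatible with
$D(R) = \Delta(R)$. No group action is needed for this. In
Section~\ref{sec:proof}, we prove both theorems. If there were no such
divisor, $Y_X$ would locally be the affine closure of $T^*X_\reg$ (for such
closures, see~\cite{fl}). We obtain a contradiction by studying the general
fibers of its moment map, using Knop's description of cotangent bundles of
$G$-varieties (see~\cite{knop}).

\section{Symbols of differential operators}
\label{sec:symbols}

In this section, $R$ is a domain essentially of finite type over $\C$ with
field of fractions $K$ of transcendence degree $n$, and $\overline{R}$ is its
normalization. We use the following standard facts. We have
\begin{align*}
D(R) = \{P \in D(K) : P(R) \subseteq R\}\text{,}
\end{align*}
and $D(R_\qf) = R_\qf D(R)$ for every prime ideal $\qf$. If
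$\theta_1, \dots, \theta_n$ is a $K$-basis of $\Der K$, then the monomials
$\theta_1^{i_1} \cdots \theta_n^{i_n}$ of degree at most $k$ form a left
$K$-basis of the space of operators of order at most $k$. For the order
filtration we thus have $\gr D(K) = \Sym_K(\Der K)$, and we write $\sigma(P)$
for the principal symbol of $P$. By two theorems of Seidenberg, every
derivation of $R$ preserves $\overline{R}$ (see~\cite{sei1}) as well as the
radical ideal of the singular locus of $R$ (see~\cite{sei2}).

\begin{lemma}
\label{le:model}
Let $I \subseteq R$ be a nonzero ideal which is stable under $\Der R$. There is
a canonical projective birational morphism $\widehat{X} \to \Spec R$ with
$\widehat{X}$ normal such that:
\begin{enumerate}
\item Every derivation of $R$ preserves $\Om_{\widehat{X}}$.
\item The sheaf $I\Om_{\widehat{X}}$ is invertible, and the subsheaf
$\Lm \coloneqq \Om_{\widehat{X}} \cdot \Der R$ of the constant sheaf $\Der K$
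locally has a basis contained in $\Der R$.
\item For $\widehat{Y} \coloneqq \Spec_{\widehat{X}} (\Sym \Lm)$, the natural
morphism $\widehat{Y} \to \Spec \Am(R)$ is proper and birational. In
particular, $\Am(R) = \Gamma(\widehat{X}, \Sym \Lm)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the image of $\bigwedge^n \Der R$ in the one-dimensional
$K$-vector space $\bigwedge^n \Der K$, and let $\widehat{X}$ be the normalized
blow-up of the fractional ideal $IN$. It is covered by the spectra of the
normalizations of the rings $R[u/v : u \in IN]$ with $0 \ne v \in IN$. For
$\theta \in \Der R$, the Lie derivative $L_\theta$ preserves $IN$, and we have
\begin{align*}
\theta\Bigl(\frac{u}{v}\Bigr)
= \frac{L_\theta u}{v} - \frac{u}{v} \cdot \frac{L_\theta v}{v}\text{.}
\end{align*}
Together with Seidenberg's theorem, this proves (1).

Since $IN$ becomes invertible on $\widehat{X}$, so do $I$ and $N$. Locally,
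$N\Om_{\widehat{X}}$ is generated by some
$\theta_1 \wedge \dots \wedge \theta_n$ with $\theta_i \in \Der R$. By Cramer's
rule, these $\theta_i$ form a basis of $\Lm$, which proves (2).

A choice of $m$ generators of $\Der R$ embeds $\widehat{Y}$ as a closed
subscheme of $\widehat{X} \times \mathbb{A}^m$. Its projection to
$\Spec R \times \mathbb{A}^m$ is proper and birational onto the image
$\Spec \Rm(R)$. As $\widehat{Y}$ is normal, we obtain (3).
\end{proof}

Let $e \in \widehat{X}$ be a point with local ring $\Om_e$, and let
$\theta_1, \dots, \theta_n \in \Der R$ be a basis of $\Lm_e$. We set
\begin{align*}
U_e \coloneqq \bigoplus_{i_1, \dots, i_n \ge 0}
\Om_e \, \theta_1^{i_1} \cdots \theta_n^{i_n} \subseteq D(K)\text{.}
\end{align*}
This is a subring because $\theta_i(\Om_e) \subseteq \Om_e$ and
$[\theta_i, \theta_j] \in \Lm_e$. Hence it contains $\Delta(R)$. For every
ideal $J \subseteq \Om_e$ we have
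\begin{align}
\label{eq:pbw}
\sigma(P) \in J \cdot \Sym \Lm_e \quad \text{ for all } 0 \ne P \in J U_e\text{.}
\end{align}

\begin{lemma}
\label{le:int}
Let $0 \ne P \in D(K)$ and $0 \ne a \in R$ be such that $aP^k \in \Delta(R)$
for all $k \ge 1$. Then $\sigma(P) \in \Am(R)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{le:model} with $I = R$ and \eqref{eq:pbw} with $J = \Om_e$
at every point $e$. This gives $a\,\sigma(P)^k \in \Am(R)$ for all $k$. The
claim follows since $\Am(R)$ is a normal noetherian domain.
\end{proof}

We consider the following condition on $R$:
\begin{align}
\label{eq:n}
\text{there exists $0 \ne a \in R$ with } aD(R) \subseteq \Delta(R)\text{.}
\tag{N}
\end{align}
It passes to the localizations of $R$. It also passes to $\overline{R}$:
if $0 \ne b \in R$ satisfies $b\overline{R} \subseteq R$, then
$bD(\overline{R}) \subseteq D(R)$, and therefore
\begin{align}
\label{eq:cond}
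ab\,D(\overline{R}) \subseteq \Delta(R) \subseteq \Delta(\overline{R})\text{.}
\end{align}

We will use multiplicities of filtered modules in the following form. Let $D$
be a non-negatively filtered ring such that $\gr D$ is commutative and
noetherian, and let $M$ be a finitely generated $D$-module with a good
filtration. The support of $\gr M$ does not depend on the filtration. If $\pf$
is a minimal prime of this support, then the length $m_\pf$ of the localization
at $\pf$ of the associated graded module is finite and independent of the good
filtration for $M$ and all its subquotients, and it is additive in short exact
sequences (see~\cite[Appendix~D.3]{htt}).

\begin{prop}
\label{prop:nodiv}
Assume that $R$ is normal and satisfies \eqref{eq:n}. If
$\mathfrak{P} \subseteq \Am(R)$ is a prime ideal of height one, then
$\mathfrak{P} \cap R$ has height at most one.
\end{prop}
\begin{proof}
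We write $D \coloneqq D(R)$ and choose $a$ as in \eqref{eq:n}.
Lemma~\ref{le:int} gives
\begin{align*}
\Rm(R) \subseteq \gr D \subseteq \Am(R)\text{.}
\end{align*}
As $\Am(R)$ is a finite $\Rm(R)$-module, both inclusions are finite extensions
of domains essentially of finite type over $\C$. In particular, $\gr D$ is
noetherian, and $\pf \coloneqq \mathfrak{P} \cap \gr D$ has height one.

Suppose that $\qf \coloneqq \mathfrak{P} \cap R$ has height at least two. We
apply Lemma~\ref{le:model} with $I = R$. The morphism
$\widehat{Y} \to \Spec \Am(R)$ is an isomorphism over $\mathfrak{P}$, so that
$\mathfrak{P}$ is a point of codimension one in the vector bundle
$\widehat{Y}$. Its image $e \in \widehat{X}$ lies over $\qf \ne 0$. Therefore
$\Om_e$ is a discrete valuation ring, its maximal ideal $\nf$ contains $\qf$,
and
\begin{align*}
\mathfrak{P} = \Am(R) \cap (\nf \cdot \Sym \Lm_e)\text{.}
\end{align*}
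Choose $k$ with $\qf^k \subseteq a\nf$. Since $R$ is normal, $\qf^k$ contains a
regular sequence $f, g$. We have
$fD + gD \subseteq \nf\, aD \subseteq \nf U_e$, so that \eqref{eq:pbw} yields
\begin{align}
\label{eq:supp}
\gr(fD + gD) \subseteq \pf\text{.}
\end{align}

Consider the right $D$-module $M \coloneqq D/fD$. We have
$\gr M = \gr D/(f)$, and $\pf$ is a minimal prime of its support. Left
multiplication by $g$ is an endomorphism of $M$. It is injective: if
$gP \in fD$, then $gP(R) \subseteq fR$, hence $P(R) \subseteq fR$, and hence
$f^{-1}P \in D$. From the exact sequence
\begin{align*}
0 \longrightarrow M \xrightarrow{\ g\ } M \longrightarrow D/(fD + gD)
\longrightarrow 0
\end{align*}
we obtain $m_\pf(D/(fD+gD)) = 0$, which contradicts \eqref{eq:supp}.
\end{proof}

We conclude this section by showing that the bound on the complexity in
Theorems~\ref{th} and~\ref{th2} cannot be improved. This is the only place
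where \cite{openai} is used.

\begin{example}
\label{ex:sharp}
According to \cite{openai}, there is a singular normal affine complex surface
$S$ with free tangent sheaf. For $n \ge c \ge 2$, let
$X \coloneqq S \times \mathbb{A}^{n-2}$, and let $(\C^*)^{n-c}$ act by scaling
the last $n-c$ coordinates. Then $X$ is singular and has complexity $c$.

For $R \coloneqq \C[X]$ the module $\Der R$ is free, so that
$Y_X \cong X \times \mathbb{A}^n$ has no divisor over the singular locus.
Moreover, we have $D(R) = \Delta(R)$ by the observation of Becker and Rego.
Indeed, the symbol of an operator $P \in D(R)$ of order $k$ is a section of the
free module $\Sym^k(\Der R)$ over $X_\reg$, hence over $X$. It is therefore the
symbol of an element of $\Delta(R)$, and we conclude by induction on $k$.
\end{example}

\section{Proof of Theorems~\ref{th} and~\ref{th2}}
\label{sec:proof}

We say that a rational differential form on a normal variety \emph{has no
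poles} if it is regular at the generic point of every prime divisor. The
following lemma is in the spirit of the proofs of the Zariski--Lipman
conjecture for graded rings (see~\cite{hochster, platte}).

\begin{lemma}
\label{le:trace}
Let $W$ be a normal affine variety such that $\C[W]$ is non-negatively graded,
and let $\zeta$ be the Euler derivation. If $\alpha$ is a rational $1$-form
without poles on $W$, then $\alpha(\zeta)$ is not a nonzero constant.
\end{lemma}
\begin{proof}
Let $W_0 \coloneqq \Spec \C[W]_0$. We apply graded Noether normalization over
the field $\C(W_0)$. After inverting a nonzero function of degree zero, we may
assume that $W_0$ is smooth and that there is a finite surjective
$\C^*$-equivariant morphism $\phi\colon W \to W_0 \times \mathbb{A}^m$, where
$\C^*$ acts linearly on $\mathbb{A}^m$.

The trace along a finite surjective morphism of smooth varieties sends regular
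forms to regular forms. Hence $\Tr_\phi \alpha$ is regular outside a closed
subset of codimension at least two, and thus on all of
$W_0 \times \mathbb{A}^m$. If $\alpha(\zeta) = s \in \C$, then
\begin{align*}
(\Tr_\phi \alpha)(\zeta) = \Tr_\phi(\alpha(\zeta)) = s \deg \phi\text{.}
\end{align*}
Since $\zeta$ vanishes along $W_0 \times \{0\}$, we obtain $s = 0$.
\end{proof}

Let $A \coloneqq (\C^*)^r$ with coordinates $a_1, \dots, a_r$, and let $C$ be a
point or a smooth curve. We denote by $\lambda_C$ the tautological $1$-form on
$T^*C$. We set $\eta \coloneqq d\lambda_C$ if $C$ is a curve and
$\eta \coloneqq 1$ if $C$ is a point. The torus $A$ acts on the first factor of
$A \times T^*C$. For $t = (t_1, \dots, t_r) \in \C^r$, we define on this variety
the $A$-invariant forms
\begin{align*}
\lambda_t \coloneqq \sum_{i=1}^r t_i \frac{da_i}{a_i} + \lambda_C
\qquad \text{and} \qquad
\Omega \coloneqq \frac{da_1}{a_1} \wedge \dots \wedge \frac{da_r}{a_r}
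\wedge \eta\text{.}
\end{align*}
The next result is the step where the bound on the complexity enters.

\begin{prop}
\label{prop:torus}
Let $W$ and $\widehat{W}$ be normal $A$-varieties containing $A \times T^*C$
as an $A$-stable open subset, and assume that the identity extends to a
morphism $\widehat{W} \to W$. Assume further that:
\begin{enumerate}
\item The variety $W$ is affine.
\item The numbers $t_1, \dots, t_r$ are linearly independent over $\Q$.
\item The forms $\lambda_t$ and $\Omega$ have no poles on $W$.
\end{enumerate}
Then $\Omega$ has no poles on $\widehat{W}$.
\end{prop}
\begin{proof}
First, we show that every character of $A$ occurs as a weight in $\C[W]$. The
weights form a finitely generated monoid which generates the character group.
If this monoid is not a group, some nonzero cocharacter is non-negative on it.
We then obtain a non-negative grading of $\C[W]$ for which the degrees
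$\nu_i \in \Z$ of the rational functions $a_i$ are not all zero. Its Euler
derivation satisfies $\lambda_t(\zeta) = \sum t_i\nu_i \ne 0$, contradicting
Lemma~\ref{le:trace}.

Let $Q \coloneqq \Spec \C[W]^A$, a normal affine variety. Choose nonzero
$u_i, u_i' \in \C[W]$ having the same weights as $a_i, a_i^{-1}$, and set
$h \coloneqq \prod u_iu_i' \in \C[Q]$. The functions $u_i$ define an
equivariant isomorphism
\begin{align}
\label{eq:triv}
W_h \cong A \times Q_h\text{.}
\end{align}
In particular, $\C(Q) = \C(W)^A = \C(T^*C)$. If $C$ is a point, then $W = A$
is smooth, and the claim is clear. We may therefore assume that $C$ is a curve,
so that $Q$ is a surface.

Next, we compare the orders of $\Omega$ and $\eta$. Let $v$ be the valuation
of an $A$-stable prime divisor in $W$ or $\widehat{W}$. Its center on $W$ is a
proper $A$-stable subvariety, which does not dominate $Q$ by \eqref{eq:triv}.
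Hence the restriction of $v$ to $\C(Q)$ is nontrivial. It has the form
$\ell \ord_\Gamma$ with an integer $\ell \ge 1$ and a prime divisor $\Gamma$ on
some resolution of $Q$. We claim that
\begin{align}
\label{eq:ord}
v(\Omega) + 1 = \ell \cdot (\ord_\Gamma \eta + 1)\text{.}
\end{align}
Let $\tau, w$ be local coordinates at a general point of
$\Gamma = \{\tau = 0\}$. As $v$ is $A$-invariant, we have
$v(\sum_m f_m a^m) = \min_m v(f_m a^m)$ for $f_m \in \C(Q)$. Thus $v$ is the
toric valuation in the variables $a_1, \dots, a_r, \tau$ given by the primitive
vector $(v(a_1), \dots, v(a_r), \ell)$. Consequently, the form
\begin{align*}
\frac{da_1}{a_1} \wedge \dots \wedge \frac{da_r}{a_r} \wedge
\frac{d\tau}{\tau} \wedge dw
\end{align*}
has a simple pole along $v$, which implies \eqref{eq:ord}.

The quotient $W \to Q$ is surjective, so that every prime divisor in $Q$ is
dominated by an $A$-stable prime divisor in $W$. By (3) and \eqref{eq:ord}, the
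form $\eta$ has no poles on $Q$. Again by \eqref{eq:ord}, it remains to show
that $\eta$ has no poles on any resolution $\widetilde{Q} \to Q$.

After further blow-ups, we may assume that $\widetilde{Q}$ is open in a smooth
projective surface $\overline{Q}$ on which the projection $T^*C \to C$ induces
a morphism $\pi\colon \overline{Q} \to \overline{C}$ to the smooth completion
of $C$. The generic fiber of $\pi$ is $\mathbb{P}^1$. Let $\Pi$ be the divisor
of poles of $\eta$ on $\widetilde{Q}$, and suppose that $\Pi \ne 0$. It is
exceptional over $Q$, hence complete.

On the generic fiber of $\pi$, the only pole of $\eta$ is the point at infinity
of the cotangent line. The ring $\C[Q] \subseteq \C[T^*C]$ has transcendence
degree two, so that it contains a function which restricts to a nonconstant
polynomial on this line. Hence the valuation at infinity has no center on $Q$.
It follows that $\Pi$ is contained in finitely many fibers of $\pi$. Since
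$R^1\pi_*\Om_{\overline{Q}} = 0$ and $R^1\pi_*$ is right exact, we obtain
$H^1(\Pi, \Om_\Pi) = 0$. By duality on $\Pi$, this means
\begin{align*}
H^0\bigl(\Pi, \omega_{\widetilde{Q}}(\Pi)|_\Pi\bigr) = 0\text{.}
\end{align*}
But $\eta$ defines a nonzero element of this space, a contradiction.
\end{proof}

We now return to an arbitrary connected reductive group $G$.

\begin{prop}
\label{prop:affine}
Let $X$ be a normal affine $G$-variety with $c(X) \le 1$. If the complement of
$T^*X_\reg$ in $Y_X$ has codimension at least two, then $X$ is smooth.
\end{prop}
\begin{proof}
We write $n \coloneqq \dim X$ and $Y \coloneqq Y_X$. Let $\lambda$ be the
tautological $1$-form on $T^*X_\reg$, and let $\omega \coloneqq d\lambda$.
Suppose that $X$ is singular. We apply Lemma~\ref{le:model} to the ideal $I$ of
the singular locus. The group $G$ acts on $\widehat{X}$, $\widehat{Y}$, and $Y$,
and the morphism $\widehat{Y} \to Y$ is an isomorphism over $T^*X_\reg$. The map
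$\gf \to \Der \C[X] \subseteq \C[Y]$ defines equivariant moment maps
$\mu\colon Y \to \gf^*$ and $\widehat{\mu}\colon \widehat{Y} \to \gf^*$.
We identify $\gf^*$ with $\gf$ by means of an invariant form.

\smallskip
\emph{Step 1: a cross-section.}
The local structure theorem at a general point (see~\cite[\S\S2--3]{knop} or
\cite[\S4]{ti}) provides a parabolic subgroup $P = L \ltimes P_u$ containing
$B$ and a $P$-stable open subset
\begin{align*}
X_0 \cong P \times^L (A \times C) \cong P_u \times A \times C
\end{align*}
of $X$. Here $A \cong (\C^*)^r$ is a quotient torus of $L$, and $C$ is a smooth
variety of dimension $c(X)$ with trivial $L$-action. The coordinates
$a_1, \dots, a_r$ of $A$ are $P$-semi-invariant. We denote their weights by
$\chi_1, \dots, \chi_r$ and regard $\af \coloneqq \bigoplus_i \C\chi_i$ as a
subspace of the center of the Lie algebra of $L$. We write its elements as
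$\chi = \sum t_i\chi_i$. Since $X$ is affine, the elements with centralizer $L$
form a dense open subset $\af^\circ \subseteq \af$ (see~\cite[\S3]{knop}).

A covector $y \in T^*X_0$ satisfies $\mu(y) \in \chi + \pf_u$ if and only if it
is the pullback of a covector on $A \times C$ with $A$-component
$\sum t_i\, da_i/a_i$. For $\chi \in \af^\circ$, the group $P_u$ acts simply
transitively on $\chi + \pf_u$. Hence we obtain an $L$-equivariant isomorphism
\begin{align}
\label{eq:cross}
\mu^{-1}(\af^\circ) \cap T^*X_0 \cong \af^\circ \times A \times T^*C\text{,}
\end{align}
under which $\lambda$ restricts to $\sum t_i\, da_i/a_i + \lambda_C$.

Let $M \subseteq \gf$ be the closure of $G \cdot \af$. The morphism
$G/L \times \af^\circ \to M$ is dominant and has finite fibers. The translates
of \eqref{eq:cross} therefore sweep out a subset of $Y$ of dimension
$\dim G/L + 2r + 2\dim C = 2n$, so that $\mu(Y) \subseteq M$. Let
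$M' \subseteq M$ be a $G$-stable dense open subset over which
$G/L \times \af^\circ \to M$ is finite \'etale. Its preimage has the form
$G/L \times \af'$ with $\af' \subseteq \af^\circ$ open and dense. By base change,
the morphisms
\begin{align}
\label{eq:etale}
G \times^L \mu^{-1}(\af') \to \mu^{-1}(M')
\qquad \text{and} \qquad
G \times^L \widehat{\mu}^{-1}(\af') \to \widehat{\mu}^{-1}(M')
\end{align}
are finite \'etale. In particular, $\mu^{-1}(\af')$ and
$\widehat{\mu}^{-1}(\af')$ are normal. Let $\Sigma$ and $\widehat{\Sigma}$ be
their connected components containing the open subset
$\Sigma_0 \coloneqq \af' \times A \times T^*C$. The group $L$ acts on them via
$A$. Since the targets in \eqref{eq:etale} are irreducible, we have
$G \cdot \widehat{\Sigma} = \widehat{\mu}^{-1}(M')$. Moreover,
$\Sigma \cap T^*X_\reg$ is smooth, and our assumption on $Y$ implies that its
complement in $\Sigma$ has codimension at least two.

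\smallskip
\emph{Step 2: the volume form.}
Let $P_u^-$ be the unipotent radical of the opposite parabolic subgroup, and
let $du$ be a nowhere vanishing top form on the affine space
$P_u^- \times P_u$, which is open in $G/L$. By \eqref{eq:etale}, the action maps
\begin{align*}
P_u^- \times P_u \times \Sigma \to Y
\qquad \text{and} \qquad
P_u^- \times P_u \times \widehat{\Sigma} \to \widehat{Y}
\end{align*}
are \'etale. Write $dt \coloneqq dt_1 \wedge \dots \wedge dt_r$. The pullback of
$\omega^n$ is of the form $\varepsilon \cdot du \wedge dt \wedge \Omega$, where
$\varepsilon$ is an invertible function on $P_u^- \times P_u \times \Sigma_0$
and thus does not depend on the first two factors.

We compute $\varepsilon$ at $(1,1,y)$ for $y \in \Sigma_0$ with
$\mu(y) = \chi$. As $d\mu(T_y\Sigma_0) \subseteq \af$, the spaces $T_y\Sigma_0$
and $(\pf_u^- \oplus \pf_u) \cdot y$ are orthogonal with respect to $\omega$. On
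the first one, the top power of $\omega$ is a nonzero constant multiple of
$dt \wedge \Omega$ by \eqref{eq:cross}. On the second one, $\omega$ is given up
to sign by the form $(\xi, \xi') \mapsto \chi([\xi, \xi'])$, which is
nondegenerate for $\chi \in \af^\circ$. Up to a constant factor, $\varepsilon$
is the Pfaffian of this form, and hence an invertible function on $\af'$.

It follows that $dt \wedge \Omega$ is regular on $\Sigma \cap T^*X_\reg$, and
that its divisor on $\widehat{\Sigma}$ is the restriction of the $G$-stable
divisor of $\omega^n$ on $\widehat{Y}$.

\smallskip
\emph{Step 3: a pole.}
Let $E \subseteq \widehat{X}$ be an irreducible component of the nonempty
divisor defined by $I\Om_{\widehat{X}}$, and let $F \subseteq \widehat{Y}$ be
its preimage. Both are $G$-stable prime divisors. Let $\tau$ be a uniformizer of
$\Om_{\widehat{X},E}$. Every $\theta \in \Der \C[X]$ preserves the ideal
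$I\Om_{\widehat{X},E} = (\tau^k)$ with $k \ge 1$, hence also $(\tau)$. Therefore
\begin{align}
\label{eq:log}
\theta(f)/f \in \Om_{\widehat{X},E} \quad \text{ for all } f \in \C(X)^*\text{.}
\end{align}
At a general point $e \in E$, choose local coordinates
$x_1 = \tau, x_2, \dots, x_n$ and a basis
$\theta_i = \sum_j b_{ij}\, \partial/\partial x_j$ of $\Lm$. By \eqref{eq:log},
the function $\det(b_{ij})$ vanishes along $E$. The $x_i$ and $\theta_i$ are
local coordinates on $\widehat{Y}$, and up to a constant factor we have
\begin{align*}
\omega^n = \frac{dx_1 \wedge \dots \wedge dx_n \wedge
d\theta_1 \wedge \dots \wedge d\theta_n}{\det(b_{ij})}\text{.}
\end{align*}
Hence $\omega^n$ has a pole along $F$.

We claim that $\widehat{\mu}(F)$ contains every
$\chi = \sum t_i\chi_i \in \af^\circ$. By \eqref{eq:log}, the rational $1$-form
$\sum t_i\, da_i/a_i$ on $X$ is a regular section of the dual of $\Lm$ near a
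general point $e \in E$. Its value at $e$ is a point $y \in F$. Since $a_i$ is
$B$-semi-invariant of weight $\chi_i$, the linear forms $\widehat{\mu}(y)$ and
$\chi$ agree on the Lie algebra $\mathfrak{b}$ of $B$. This means
$\widehat{\mu}(y) \in \chi + [\mathfrak{b}, \mathfrak{b}]$, so that $\chi$ lies
in the closure of the orbit $G \cdot \widehat{\mu}(y)$. But this orbit is
contained in $M$, where all orbits have dimension at most
$\dim G/L = \dim G \cdot \chi$. We obtain $\chi \in G \cdot \widehat{\mu}(y)$,
which proves the claim.

As $G \cdot \widehat{\Sigma} = \widehat{\mu}^{-1}(M')$, the claim gives
$G \cdot \widehat{\mu}(F \cap \widehat{\Sigma}) = M'$. Hence some irreducible
component of $F \cap \widehat{\Sigma}$ dominates $\af'$. By Step~2, it is a
prime divisor in $\widehat{\Sigma}$ along which $dt \wedge \Omega$ has a pole.

\smallskip
\emph{Step 4: a general fiber.}
Let $W \subseteq \Sigma$ and $\widehat{W} \subseteq \widehat{\Sigma}$ be the
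fibers over $\chi = \sum t_i\chi_i \in \af'$. The fiber $W$ is closed in $Y$ and
therefore affine. For all $\chi$ in a dense open subset of $\af'$, the following
statements hold:
\begin{enumerate}
\item[(a)] Both fibers are normal and contain $A \times T^*C$ as a dense open
subset.
\item[(b)] The complement of $W \cap T^*X_\reg$ in $W$ has codimension at least
two, and $\Sigma \to \af'$ is smooth along $W \cap T^*X_\reg$. By Steps~1 and~2,
the forms $\lambda_t$ and $\Omega$ thus have no poles on $W$.
\item[(c)] The fiber $\widehat{W}$ meets the divisor from Step~3 transversally
at a general point of that divisor. Thus $\Omega$ has a pole on $\widehat{W}$.
\end{enumerate}
Avoiding countably many hyperplanes, we may in addition assume that
$t_1, \dots, t_r$ are linearly independent over $\Q$. This contradicts
Proposition~\ref{prop:torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
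Suppose that no prime divisor in $Y_X$ is mapped dominantly to $Z$. Only
finitely many prime divisors in $Y_X$ lie over the singular locus. The closures
of their images are $G$-stable, and none of them contains $Z$. After removing
them from $X$, we may assume that the complement of $T^*X_\reg$ in $Y_X$ has
codimension at least two.

According to the local structure theorem for the normal $G$-variety $X$ and the
$G$-stable subvariety $Z$ (see~\cite[\S1]{blv} and \cite[\S4]{ti}), there are a
parabolic subgroup $P = L \ltimes P_u$ containing $B$, a $P$-stable affine open
subset $X_0 \subseteq X$ meeting $Z$, and an $L$-stable closed subvariety
$X_1 \subseteq X_0$ such that the action induces an isomorphism
$P_u \times X_1 \cong X_0$. The $L$-variety $X_1$ is normal, affine, and
singular. It has complexity $c(X)$ because $\C(X)^B = \C(X_1)^{B \cap L}$. As
$P_u$ is an affine space, we have $Y_{X_0} \cong T^*P_u \times Y_{X_1}$. Hence
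$X_1$ satisfies the assumptions of Proposition~\ref{prop:affine} and is smooth,
a contradiction.

The generic fiber over $Z$ of the divisor just obtained has dimension
\begin{align*}
2\dim X - 1 - \dim Z = \dim X + \operatorname{codim} Z - 1\text{.}
\end{align*}
If $\Der \Om_{X,Z}$ has $m$ generators, then $\Spec \Am(\Om_{X,Z})$ is finite
over $\Spec \Om_{X,Z} \times \mathbb{A}^m$, so that this dimension is at
most $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th}]
The implication $(1) \Rightarrow (2)$ was recalled in the introduction, and
$(2) \Rightarrow (3)$ is trivial. Assume (3), say
$D(R) = P_1\Delta(R) + \dots + P_m\Delta(R)$. Since $D(K) = K\Delta(R)$, there
exists $0 \ne a \in R$ with $aP_i \in \Delta(R)$ for all $i$. Hence $R$ satisfies
\eqref{eq:n}, and so do all localizations of $\overline{R}$.

We first show that $\overline{R}$ is regular. Otherwise, one of its
localizations is $\Om_{\overline{X},Z}$, where $Z$ is an irreducible component of
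the singular locus of the normalization $\overline{X}$ of $X$. This is a normal
local ring of dimension at least two. By Theorem~\ref{th2}, applied to
$\overline{X}$, some prime ideal of height one in $\Am(\Om_{\overline{X},Z})$
lies over its maximal ideal. This contradicts Proposition~\ref{prop:nodiv}.

It remains to pass from $\overline{R}$ to $R$. Under assumption (2), this is the
case treated by Traves (see~\cite{traves}). We give an argument which only uses
\eqref{eq:n}. By \eqref{eq:cond} and Lemma~\ref{le:int}, we have
$\Der \overline{R} \subseteq \Am(R)$. Therefore the algebra
$\Sym_{\overline{R}}(\Der \overline{R})$ is finite over the subalgebra generated
by $\overline{R}$ and $\Der R$. Modulo a maximal ideal of $\overline{R}$, it
becomes a polynomial ring which is finite over the subalgebra generated by some
linear forms, so that these span the space of all linear forms. Nakayama's lemma
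now gives
\begin{align*}
\Der \overline{R} = \overline{R} \cdot \Der R\text{.}
\end{align*}
Let $I \subseteq R$ be the ideal of the singular locus. It is nonzero and stable
under $\Der R$, so that $I\overline{R}$ is stable under $\Der \overline{R}$. In a
regular domain essentially of finite type over $\C$, the only nonzero ideal which
is stable under all derivations is the unit ideal. We obtain
$I\overline{R} = \overline{R}$ and hence $I = R$, i.e.~$R$ is regular.
\end{proof}

\begin{thebibliography}{BGG72}

\bibitem[Bec78]{becker}
J.~Becker, \emph{Higher derivations and integral closure},
Amer. J. Math. \textbf{100} (1978), 495--521.

\bibitem[BGG72]{bgg}
I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand,
\emph{Differential operators on a cubic cone},
Russian Math. Surveys \textbf{27} (1972), no.~1, 169--174.

\bibitem[BLV86]{blv}
M.~Brion, D.~Luna, and Th.~Vust, \emph{Espaces homog\`enes sph\'eriques},
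Invent. Math. \textbf{84} (1986), 617--632.

\bibitem[FL25]{fl}
B.~Fu and J.~Liu, \emph{The affine closure of cotangent bundles of
horospherical spaces}, arXiv:2502.06383.

\bibitem[Gro67]{ega}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV,
quatri\`eme partie}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{32} (1967).

\bibitem[Hoc77]{hochster}
M.~Hochster, \emph{The Zariski--Lipman conjecture in the graded case},
J. Algebra \textbf{47} (1977), 411--424.

\bibitem[HTT08]{htt}
R.~Hotta, K.~Takeuchi, and T.~Tanisaki,
\emph{$D$-modules, perverse sheaves, and representation theory},
Progress in Mathematics, vol.~236, Birkh\"auser, 2008.

\bibitem[Ish85]{ishibashi}
Y.~Ishibashi, \emph{Nakai's conjecture for invariant subrings},
Hiroshima Math. J. \textbf{15} (1985), 429--436.

\bibitem[Kno94]{knop}
F.~Knop, \emph{The asymptotic behavior of invariant collective motion},
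Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[LS89]{ls1}
T.~Levasseur and J.~T. Stafford,
\emph{Rings of differential operators on classical rings of invariants},
Mem. Amer. Math. Soc. \textbf{81} (1989), no.~412.

\bibitem[LS06]{ls2}
T.~Levasseur and J.~T. Stafford,
\emph{Differential operators and cohomology groups on the basic affine space},
Studies in Lie theory, Progress in Mathematics, vol.~243, Birkh\"auser, 2006,
pp.~377--403.

\bibitem[Mus87]{musson}
I.~M. Musson, \emph{Rings of differential operators on invariant rings of tori},
Trans. Amer. Math. Soc. \textbf{303} (1987), 805--827.

\bibitem[MV73]{mv}
K.~R. Mount and O.~E. Villamayor, \emph{On a conjecture of Y.~Nakai},
Osaka J. Math. \textbf{10} (1973), 325--327.

\bibitem[Ope26]{openai}
OpenAI, \emph{A singular normal affine surface with free tangent sheaf},
preprint, 23~September 2026, \url{https://github.com/openai/math}.

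\bibitem[Pla78]{platte}
E.~Platte, \emph{Ein elementarer Beweis des Zariski-Lipman-Problems f\"ur
graduierte analytische Algebren}, Arch. Math. (Basel) \textbf{31} (1978),
143--145.

\bibitem[Reg77]{rego}
C.~J. Rego, \emph{Remarks on differential operators on algebraic varieties},
Osaka J. Math. \textbf{14} (1977), 481--486.

\bibitem[Sei66]{sei1}
A.~Seidenberg, \emph{Derivations and integral closure},
Pacific J. Math. \textbf{16} (1966), 167--173.

\bibitem[Sei67]{sei2}
A.~Seidenberg, \emph{Differential ideals in rings of finitely generated type},
Amer. J. Math. \textbf{89} (1967), 22--42.

\bibitem[Sin86]{singh}
B.~Singh, \emph{Differential operators on a hypersurface},
Nagoya Math. J. \textbf{103} (1986), 67--84.

\bibitem[Tim11]{ti}
D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings},
Encyclopaedia of Mathematical Sciences, vol.~138, Springer, 2011.

\bibitem[Tra99]{traves}
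W.~N. Traves, \emph{Nakai's conjecture for varieties smoothed by normalization},
Proc. Amer. Math. Soc. \textbf{127} (1999), 2245--2248.

\end{thebibliography}

\end{document}
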